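\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\Ptwo}{\mathcal P_2}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathrm D}
\newcommand{\diff}{\mathrm d}
\newcommand{\dd}{\,\diff}
\newcommand{\dx}{\dd x}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lowD}{\underline{D}''}

\title{\bfseries Heat-Flow Convexity and Moment Stability\\[6pt]
\large\mdseries Short Proofs of Two Theorems of Han and Zhu}
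\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the two opening theorems of Han and Zhu's
paper on the coupled Bochner method, under the original hypotheses
and with the original constants.

\smallskip
The first states that the squared Wasserstein distance between two
log-concave measures is a convex function of time along the heat flow.
We derive it from a single Bochner identity for a matrix field,
written at one end of the optimal map. The Monge--Amp\`ere equation
is needed for regularity only.

\smallskip
The second is the sharp Lipschitz bound for recovering a strongly
log-concave measure from its moment measure. A coupling through a
Gaussian reduces it to Caffarelli's contraction theorem and the
Gaussian Poincar\'e inequality. This proof uses no Bochner identity
and solves no elliptic equation.

\par\medskip
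\noindent\textit{Keywords.} Optimal transport, heat flow,
log-concavity, moment measures.
\par\smallskip
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 49Q22. Secondary 60E15, 35K05.
\end{abstract}

\section{Introduction}
How much must one know about an optimal map in order to compare two
log-concave measures? Han and Zhu~\cite{HZ} recently obtained a series
of sharp results in Wasserstein space by writing Bochner identities at
the source and at the target of this map. Their paper opens with the
time convexity of the squared distance along the heat flow and with
the inverse stability of moment measures. We show that both theorems
need less. For the first, the whole calculation can be made at one end
of the map. For the second, the optimal map between the two measures
can be left out altogether.

We write $\Ptwo(\R^d)$ for the probability measures with finite second
moment and $W_2$ for the quadratic Wasserstein distance~\cite{Villani}.
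Put $\gamma_t=\N(0,tI)$ and $\gamma_0=\delta_0$. For matrices,
$A:B=\tr(A^{\mathsf T}B)$ and $A[v,w]=v^{\mathsf T}Aw$. A function
$\psi$, possibly taking the value $+\infty$, is $\kappa$-strongly
convex if $\psi-\kappa|\cdot|^2/2$ is convex.

\subsection{Convexity of the squared distance in time}
A common Gaussian convolution never increases $W_2$. Under
log-concavity the decay of $W_2^2$ can only slow down
\cite[Theorem~1.1]{HZ}.

\begin{theorem}[Han--Zhu]\label{thm:heat}
If $\mu,\nu\in\Ptwo(\R^d)$ are log-concave, then
$D(t)=W_2^2(\mu*\gamma_t,\nu*\gamma_t)$ is a convex function of
$t\in[0,\infty)$.
\end{theorem}

Han and Zhu bound the second derivative of $D$ from below by a
difference of two quantities, each built from the potentials of both
measures. They evaluate the first by differentiating the
Monge--Amp\`ere equation twice, using the Piola identity and a
nonlinear multiplier \cite[Lemma~4.3]{HZ}. They estimate the second by
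a Bochner identity for closed two-forms and two weighted
Cauchy--Schwarz inequalities \cite[Lemma~4.4]{HZ}. Most of the
resulting terms cancel on subtraction.

We compute neither quantity. Let $K$ be the inverse of the
differential of the optimal map, and let $\Delta'$ be the target
Laplacian written in source coordinates. The chain rule gives
\begin{equation}\label{eq:laplacians}
 (\Delta-\Delta')f=S:\D^2f-K[\nabla\tr K,\nabla f],
 \qquad S=I-K^2 .
\end{equation}
In the second variation of the dual problem, the first-order term of
\eqref{eq:laplacians} is absorbed by completing a square. What is left
is the weighted divergence of the matrix field $S$. One Bochner
identity for $S+F$, with $F$ a closed two-form, then gives the theorem.
The target density does not occur in this identity, and the source
density contributes one nonnegative term.

\subsection{Stability of moment reconstruction}
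The moment measure of a log-concave probability $\rho=e^{-\psi}\dx$ is
$(\nabla\psi)_\#\rho$. The potential $\psi$ is called essentially
continuous if it is lower semicontinuous and its discontinuities form
an $\mathcal H^{d-1}$-null set. By a theorem of Cordero-Erausquin and
Klartag~\cite{CK}, each centered $\nu\in\Ptwo(\R^d)$ not carried by a
hyperplane is the moment measure of exactly one centered $\rho$ with
such a potential. Bonnet and Rubinstein~\cite[Theorem~1.3]{BR}
estimated the dependence of $\rho$ on $\nu$ in $L^1$, modulo
translations. For strongly convex potentials the dependence is
Lipschitz in $W_2$ \cite[Theorem~1.2]{HZ}.

\begin{theorem}[Han--Zhu]\label{thm:moment}
For $i=0,1$, let $\rho_i=e^{-\psi_i}\dx$ be a centered probability
measure whose potential is essentially continuous and
$\kappa_i$-strongly convex, $\kappa_i>0$. Suppose that its moment
measure $\nu_i$ belongs to $\Ptwo(\R^d)$. Then
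\begin{equation}\label{eq:moment}
 W_2(\rho_0,\rho_1)\le(\kappa_0\kappa_1)^{-1/2}\,W_2(\nu_0,\nu_1).
\end{equation}
The constant cannot be lowered for any $d\ge1$ and
$\kappa_0,\kappa_1>0$.
\end{theorem}

The proof in~\cite{HZ} rests on a spectral gap for the Hessian metric
of the optimal map from $\rho_0$ to $\rho_1$. This in turn uses
smoothness of the map, a Poisson equation, Bochner identities at both
ends, and their extension to weak solutions
\cite[Section~2 and Proposition~3.1]{HZ}. We observe that the rest of
their argument does not require the map to be optimal. We therefore
transport $\rho_0$ to a Gaussian and the Gaussian to $\rho_1$. For
this composite map the required estimate is a one-line matrix
inequality followed by the Gaussian Poincar\'e inequality
(Lemma~\ref{lem:gaussian}).

\subsection*{Reading guide}
Section~\ref{sec:tools} states the classical results that we use.
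Sections~\ref{sec:heat} and~\ref{sec:moment} prove
Theorems~\ref{thm:heat} and~\ref{thm:moment} and can be read
independently. Appendix~\ref{app} verifies one routine technical fact
for each proof.

\subsection*{Origins and scope of the arguments}
Several ingredients come from~\cite{HZ} and are proved again here. In
Section~\ref{sec:heat} these are the regularization, the perturbation
of the dual potentials, and the use of closed two-forms with their
cyclic identity. The new steps are the reduction to $S$ and the
identity for $S+F$. The cutoff argument in Lemma~\ref{lem:hodge} is
classical in $L^2$ Hodge theory (see~\cite{Gaffney}). In
Section~\ref{sec:moment} the comparison of four points and the
Gaussian smoothing follow \cite[Proposition~5.1 and Lemma~A.1]{HZ}.
Courtade, Fathi and Pananjady~\cite{CFP} combined maps from a
Gaussian, Caffarelli's theorem and the Poincar\'e inequality to prove
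stability of the entropy power inequality, building on
Rioul~\cite{Rioul}. Lemma~\ref{lem:gaussian} adapts that combination
to moment measures.

We do not treat the other theorems of~\cite{HZ}. For the
nonexpansiveness of proximal maps in \cite[Theorem~1.4]{HZ}, a short
and more general proof has been given by Cherf, Coudreuse, Farinelli,
Di Marino, Naldi and Santambrogio~\cite{CCFDNS}, and we do not improve
on it.

\section{Gaussian smoothing and bounds on optimal maps}\label{sec:tools}
Call a probability measure $e^{-V}\dx$ \emph{regular} if $V$ is smooth
on $\R^d$ and $\D^2V$ lies between two positive multiples of $I$.
Gaussian convolution produces such measures. Indeed, let $X$ have a
density with $\kappa$-strongly convex potential, $\kappa>0$, and let
$G\sim\gamma_1$ be independent of $X$. The potential $V_t$ of
$X+\sqrt t\,G$ satisfies
$\D^2V_t(x)=t^{-1}I-t^{-2}\Cov(X\mid X+\sqrt t\,G=x)$.
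The conditional law has a $(\kappa+t^{-1})$-strongly convex potential,
so its covariance is at most $(\kappa+t^{-1})^{-1}I$ by the
Brascamp--Lieb inequality~\cite{BL}. Hence
\begin{equation}\label{eq:smoothing}
 \frac{\kappa}{1+\kappa t}\,I\preceq\D^2V_t\preceq\frac1t\,I .
\end{equation}

Let $T=\nabla\Phi$ be the Brenier map from $e^{-V}\dx$ to $e^{-W}\dx$,
both regular. Caffarelli's contraction theorem~\cite{Caffarelli}, in
the form given in~\cite{CP}, states that
\begin{equation}\label{eq:caffarelli}
 \D^2V\preceq\Lambda I,\quad \D^2W\succeq\kappa I
 \quad\Longrightarrow\quad
 T\text{ is }\sqrt{\Lambda/\kappa}\text{-Lipschitz}.
\end{equation}
Applied in both directions, it shows that $T$ is a bi-Lipschitz
bijection of $\R^d$ with inverse $\nabla\Phi^*$. This is all that
Section~\ref{sec:moment} needs to know about optimal maps.

In Section~\ref{sec:heat} we also use the fact that the Brenier map
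between two smooth positive densities on $\R^d$ is a smooth
diffeomorphism~\cite{CF}. A smooth function will be called
\emph{tempered} if it and each of its derivatives grow at most
polynomially. Tempered functions can be integrated by parts against a
regular measure without boundary terms. We write
$\chi_R=\chi(\cdot/R)$ for a fixed $\chi\in C_c^\infty(\R^d;[0,1])$
equal to one near the origin.

\section{Time convexity from a single Bochner identity}\label{sec:heat}
Assume first that $\mu$ and $\nu$ have compactly supported densities
with strongly convex potentials. Write $\mu_t=\mu*\gamma_t$ and
$\nu_t=\nu*\gamma_t$, and fix $t>0$. Let $\mu_t=e^{-V}\dx$, let
$T=\nabla\Phi$ be the Brenier map from $\mu_t$ to $\nu_t$, and put
\[
 H=\D^2\Phi,\qquad K=H^{-1},\qquad S=I-K^2,\qquad
 a=\tr H,\qquad b=\tr K .
\]
The matrices $H$ and $K$ are bounded by \eqref{eq:smoothing} and
\eqref{eq:caffarelli}. By Lemma~\ref{lem:tempered}, $V$, $\Phi$ and
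$\Phi^*$ are tempered, and hence so are the five fields above.

Everything will be regarded as a function of $x$. Repeated indices are
summed, except in formulas involving eigenvalues. The derivatives with
respect to $y=T(x)$ are the commuting operators
$\partial'_i=K_{ij}\partial_j$, and $\Delta'=\partial'_i\partial'_i$.
Since $K=\D^2\Phi^*\circ T$, both $\partial_lH_{ik}$ and
$\partial'_lK_{ik}$ are symmetric in all three indices. In particular
$\partial'_iK_{ij}=\partial'_jb$, and expanding
$\Delta'f=\partial'_i(K_{ij}\partial_jf)$ gives \eqref{eq:laplacians}.

Let $\partial_k^*=-\partial_k+\partial_kV$ be the adjoint of
$\partial_k$ in $L^2(\mu_t)$, and for a matrix field $A$ set
$(\delta A)_i=\partial_k^*A_{ik}$. We give $L^2(\mu_t;\R^d)$ the inner
product $\langle v,w\rangle=\int H[v,w]\dd\mu_t$ and the corresponding
norm. Let $\Pi$ be the orthogonal projection onto the closure of
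$\{K\nabla g:g\in C_c^\infty(\R^d)\}$.

\subsection{A lower bound from duality}
We first express the second variation in terms of $S$. Write
\[
 \lowD(t)=\liminf_{s\to0}\frac{D(t+s)+D(t-s)-2D(t)}{s^2},\qquad
 Q=\int\bigl(\Delta(a+b)+S:\D^2b\bigr)\dd\mu_t .
\]

\begin{lemma}\label{lem:dual}
We have $2\lowD(t)\ge\|\Pi\delta S\|^2-Q$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\R^d)$ and small $|s|$, the function
$\Phi_s=\Phi+sf/2$ is strongly convex. Put
$\ell(s)=\int\Phi_s\dd\mu_{t+s}+\int\Phi_s^*\dd\nu_{t+s}$.
Since $x\cdot y\le\Phi_s(x)+\Phi_s^*(y)$,
\[
 D(t+s)\ge\int|x|^2\dd\mu_{t+s}+\int|y|^2\dd\nu_{t+s}-2\ell(s),
\]
with equality at $s=0$. The two moments are affine in $s$. The
difference $\Phi_s^*-\Phi^*$ is smooth in $(s,y)$ and vanishes outside
$T(\supp f)$. At $s=0$ and $y=T(x)$ its first two derivatives in $s$
are $-f(x)/2$ and $K[\nabla f,\nabla f](x)/4$. Both flows have
generator $\Delta/2$, so
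\begin{equation}\label{eq:dual}
 -2\lowD(t)\le4\ell''(0)
 =\int\bigl(\Delta a+\Delta'b+2(\Delta-\Delta')f
            +K[\nabla f,\nabla f]\bigr)\dd\mu_t .
\end{equation}
Replacing $f$ by $\chi_Rf$ and letting $R\to\infty$ extends the
inequality between the outer terms to tempered $f$. By
\eqref{eq:laplacians}, applied to $b$ and to $f$, the integrand equals
\[
 \Delta(a+b)+S:\D^2(2f-b)+K[\nabla(f-b),\nabla(f-b)] .
\]
Take $f=b-g$ with $g\in C_c^\infty(\R^d)$. One integration by parts gives
\[
 2\lowD(t)\ge2\langle\delta S,K\nabla g\rangle-\|K\nabla g\|^2-Q,
\]
and it remains to take the supremum over $g$.
\end{proof}

\subsection{The Bochner identity for a matrix field}
Adding a skew-symmetric field to $S$ does not change $\Pi\delta S$.
We use the fields
\[
 \cF=\bigl\{F:\ F_{ik}=\partial'_i\alpha_k-\partial'_k\alpha_i,\quad
       \alpha\in C_c^\infty(\R^d;\R^d)\bigr\}.
\]
The next estimate holds for each of them, so we never need to
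identify the best one.

\begin{proposition}\label{prop:bochner}
Put $r=\sum_{k,l}K[\nabla K_{kl},\nabla K_{kl}]\ge0$. For every
$F\in\cF$,
\[
 \|\delta(S+F)\|^2\ge Q+2\int r\dd\mu_t .
\]
\end{proposition}

\begin{proof}
\emph{Integration by parts.}
Let $A=S+F$. In
$\|\delta A\|^2=\int H_{ij}\,\partial_k^*A_{ik}\,\partial_l^*A_{jl}\dd\mu_t$,
move $\partial_k^*$ to the other factors, use
$\partial_k\partial_l^*=\partial_l^*\partial_k+\partial_{kl}V$, and
move $\partial_l^*$ back. By the symmetry of $\partial_lH_{ik}$,
\begin{equation}\label{eq:bochner}
\begin{aligned}
 \|\delta A\|^2=\int\Bigl(&(A:\partial_jH)(\delta A)_j
       +A_{ik}\,(\partial_iH:\partial_kA)\\
   &+H_{ij}\,\partial_lA_{ik}\,\partial_kA_{jl}
       +\tr(HA\,\D^2V\,A^{\mathsf T})\Bigr)\dd\mu_t .
\end{aligned}
\end{equation}
The last term is nonnegative because $V$ is convex.

To evaluate the first two terms, put $N_{ik}=\partial_iH:\partial_kS$.
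Differentiating $b=\tr H^{-1}$ gives
\[
 \partial_ib=-K^2:\partial_iH,\qquad
 \partial_{ik}b=-K^2:\partial_{ik}H+N_{ik}.
\]
Thus $N$ is symmetric, and $\tr N=\Delta b+K^2:\D^2a$ because
$\Delta H=\D^2a$. As $F$ is skew, $A:\partial_jH=\partial_j(a+b)$.
The first term of \eqref{eq:bochner} therefore has the same integral
as $S:\D^2(a+b)$, and the second term is $S:N$. Since
\[
 S:\D^2(a+b)+S:N=\Delta(a+b)+S:\D^2b-K^2:N,
\]
we obtain
\begin{equation}\label{eq:remainder}
 \|\delta A\|^2-Q\ge
 \int\bigl(H_{ij}\,\partial_lA_{ik}\,\partial_kA_{jl}-K^2:N\bigr)\dd\mu_t .
\end{equation}

\emph{The sign of the integrand.}
Fix a point and rotate the $x$ and $y$ axes together so that
$K=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ there. In terms of
the symmetric tensor $c_{ikl}=\partial'_lK_{ik}$ we have
\[
 \partial'_lH_{ik}=-\frac{c_{ikl}}{\lambda_i\lambda_k},\qquad
 \partial'_lS_{ik}=-(\lambda_i+\lambda_k)c_{ikl},\qquad
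 r=\sum_{i,k,l}\frac{c_{ikl}^2}{\lambda_i}.
\]
Hence $K^2:N=\sum_l\partial'_lH:\partial'_lS=2r$. Next write
\[
 \partial'_lA_{ik}=e_{ikl}-2\lambda_kc_{ikl},\qquad
 e_{ikl}=\partial'_lF_{ik}+(\lambda_k-\lambda_i)c_{ikl}.
\]
The tensor $e$ is skew in its first two indices. The mixed terms in
the following product therefore sum to zero:
\[
 H_{ij}\,\partial_lA_{ik}\,\partial_kA_{jl}
 =\sum_{i,k,l}
   \frac{(e_{ikl}-2\lambda_kc_{ikl})(e_{ilk}-2\lambda_lc_{ikl})}
        {\lambda_i\lambda_k\lambda_l}
 =4r+\sum_{i,k,l}\frac{e_{ikl}e_{ilk}}{\lambda_i\lambda_k\lambda_l}.
\]
Because the $\partial'_i$ commute, $e_{ikl}+e_{kli}+e_{lik}=0$, that
is, $e_{ikl}-e_{ilk}=e_{lki}$. Square this relation, divide by
$\lambda_i\lambda_k\lambda_l$ and sum. The result is that the last sum
above equals $\frac12\sum e_{ikl}^2/(\lambda_i\lambda_k\lambda_l)\ge0$.
The integrand in \eqref{eq:remainder} is thus at least $4r-2r$.
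\end{proof}

\subsection{The projection and the passage to the limit}
To join the two estimates we need to know that $\cF$ is large enough.

\begin{lemma}\label{lem:hodge}
For $v\in L^2(\mu_t;\R^d)$ we have
$\inf_{F\in\cF}\|v+\delta F\|\le\|\Pi v\|$.
\end{lemma}

\begin{proof}
The infimum is $\|w\|$, where $w$ is the component of $v$ orthogonal
to $\delta\cF$. It suffices to show that $\Pi w=w$, for then
$\|w\|^2=\langle w,v\rangle=\langle w,\Pi v\rangle$.

Regard $\omega=Hw$ as a one-form and put $\beta=\diff\omega$, in the
sense of distributions. Take norms of forms, and the formal adjoint
$\diff^*$, with respect to the metric $H$ and the measure $\mu_t$.
The element of $\cF$ defined by $\alpha$ is $K(\diff\eta)K$, where
$\eta=H\alpha$ is an arbitrary test one-form and
$(\diff\eta)_{ik}=\partial_i\eta_k-\partial_k\eta_i$. So
$w\perp\delta\cF$ says that $\diff^*\beta=0$. Since also
$\diff\beta=0$, the form $\beta$ is annihilated by the weighted Hodge
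Laplacian $\diff\diff^*+\diff^*\diff$ and is smooth by Weyl's lemma.
We may then pair $\diff^*\beta=0$ with $\chi_R^2\omega$, which gives
\[
 \|\chi_R\beta\|\le2\|\diff\chi_R\wedge\omega\|\le C\|w\|/R .
\]
Hence $\beta=0$ and $\omega=\nabla u$ with $u\in H^1_{\rm loc}(\R^d)$.
Truncating $u$, multiplying by $\chi_R$ and mollifying, we approximate
$\nabla u$ in $L^2(\mu_t)$ by gradients of test functions. Thus
$w=K\nabla u$ lies in the range of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
For the data considered so far, Lemma~\ref{lem:dual},
Lemma~\ref{lem:hodge} and Proposition~\ref{prop:bochner} give
\begin{equation}\label{eq:quantitative}
 2\lowD(t)\ge\inf_{F\in\cF}\|\delta(S+F)\|^2-Q
 \ge2\int r\dd\mu_t\ge0\qquad(t>0).
\end{equation}
The function $D$ is continuous on $[0,\infty)$. By
\eqref{eq:quantitative}, for $\varepsilon>0$ the difference between
$D(t)+\varepsilon t^2$ and an affine function has no local maximum in
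$(0,\infty)$. So $D(t)+\varepsilon t^2$ lies below its chords, and $D$
is convex.

For a general log-concave $\mu\in\Ptwo(\R^d)$, normalize the measure
$\mathbf 1_{B_n}e^{-|x|^2/n}(\mu*\gamma_\varepsilon)$. It is of the
kind just treated and tends to $\mu$ in $W_2$ as $n\to\infty$ and then
$\varepsilon\downarrow0$. Do the same for $\nu$. Since convolution
does not increase $W_2$, the corresponding convex functions converge
pointwise to $D$.
\end{proof}

With $\mu$ and $\nu$ interchanged, \eqref{eq:quantitative} is also the
quantitative bound of \cite[(4.3)]{HZ}.

\section{Moment stability through a Gaussian coupling}\label{sec:moment}
Put $c=\sqrt{\kappa_0\kappa_1}$. We will prove that every coupling
$(X_0,X_1)$ of $\rho_0$ and $\rho_1$ satisfies
\begin{equation}\label{eq:coupling}
 c^2\,\E|X_0-X_1|^2\le\E|\nabla\psi_0(X_0)-\nabla\psi_1(X_1)|^2 .
\end{equation}
Suppose first that both measures are regular. Let $L_i$ be the Brenier
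map from $\gamma_1$ to $\rho_i$. Then $R=L_1\circ L_0^{-1}$ is a
bi-Lipschitz map carrying $\rho_0$ to $\rho_1$. It is not optimal in
general, but it has the one property that we need.

\begin{lemma}\label{lem:gaussian}
If $\rho_0$ and $\rho_1$ are regular and centered, then
\[
 \int\bigl(\nabla\psi_0(x)-\nabla\psi_1(R(x))\bigr)\cdot(R(x)-x)\dd\rho_0
 \ge c\int|R(x)-x|^2\dd\rho_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:caffarelli}, the symmetric matrices $M_i=\D L_i$ satisfy
$0\prec M_i\preceq\kappa_i^{-1/2}I$ almost everywhere. Integration by
parts against $\rho_0$ and $\rho_1$ turns the left side into
\[
 \int(\operatorname{div}R-d)\dd\rho_0
 +\int(\operatorname{div}R^{-1}-d)\dd\rho_1
 =\int\tr(M_1M_0^{-1}+M_0M_1^{-1}-2I)\dd\gamma_1 .
\]
The last integrand is
\[
 \bigl\|M_0^{-1/2}(M_1-M_0)M_1^{-1/2}\bigr\|_{\HS}^2
 \ge c\,\|M_1-M_0\|_{\HS}^2 .
\]
Since $L_1-L_0$ has mean zero under $\gamma_1$, the Gaussian
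Poincar\'e inequality gives
\[
 \int\|M_1-M_0\|_{\HS}^2\dd\gamma_1\ge\int|L_1-L_0|^2\dd\gamma_1
 =\int|R(x)-x|^2\dd\rho_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
\emph{Regular measures.}
Given a coupling $(X_0,X_1)$, put $\xi_i=\nabla\psi_i(X_i)$,
$Y_1=R(X_0)$ and $Y_0=R^{-1}(X_1)$. The pairs $(X_0,Y_1)$ and
$(Y_0,X_1)$ have the same law, so Lemma~\ref{lem:gaussian} reads
\[
 \E\bigl[\xi_0\cdot(Y_1-X_0)+\xi_1\cdot(Y_0-X_1)\bigr]
 \ge\frac c2\,\E\bigl[|Y_1-X_0|^2+|Y_0-X_1|^2\bigr].
\]
Since $\E\psi_i(Y_i)=\E\psi_i(X_i)$, strong convexity gives
\begin{align*}
 \E\bigl[\xi_0\cdot(X_0-Y_0)+\xi_1\cdot(X_1-Y_1)\bigr]
 &\ge\frac{\kappa_0}2\E|X_0-Y_0|^2+\frac{\kappa_1}2\E|X_1-Y_1|^2\\
 &\ge-c\,\E\bigl[(X_0-Y_0)\cdot(X_1-Y_1)\bigr].
\end{align*}
Add the two inequalities and expand the right side. The products
$X_0\cdot Y_1$ and $Y_0\cdot X_1$ cancel, leaving
\[
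 \E\bigl[(\xi_0-\xi_1)\cdot(Y_1-Y_0)\bigr]
 \ge\frac c2\,\E|Y_1-Y_0|^2+\frac c2\,\E|X_1-X_0|^2 .
\]
The left side is at most
$\frac1{2c}\E|\xi_0-\xi_1|^2+\frac c2\E|Y_1-Y_0|^2$. This proves
\eqref{eq:coupling}.

\emph{General measures.}
Let $G\sim\gamma_1$ be independent of $(X_0,X_1)$. By
\eqref{eq:smoothing}, the regular case applies to
$X_i+\sqrt\varepsilon\,G$ with the constants
$\kappa_i/(1+\kappa_i\varepsilon)$. Letting $\varepsilon\downarrow0$
and using Lemma~\ref{lem:score} gives \eqref{eq:coupling} in general.
Now take an optimal coupling $(\xi_0,\xi_1)$ of $\nu_0$ and $\nu_1$,
and draw $X_i$ from the conditional law of $\rho_i$ given
$\nabla\psi_i=\xi_i$. The right side of \eqref{eq:coupling} is then
$W_2^2(\nu_0,\nu_1)$, and \eqref{eq:moment} follows.

\emph{Sharpness.}
The moment measure of $\N(0,s^2I)$ is $\N(0,s^{-2}I)$. For standard
deviations $s_0\ne s_1$, the ratio of the two distances in
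\eqref{eq:moment} is therefore $|s_0-s_1|/|s_0^{-1}-s_1^{-1}|=s_0s_1$.
Every $s_i\le\kappa_i^{-1/2}$ is admissible, so this ratio comes
arbitrarily close to $1/c$.
\end{proof}

\appendix
\section{Growth of derivatives and convergence of scores}\label{app}
The first lemma justifies the integrations by parts in
Section~\ref{sec:heat}. It is a rescaled interior estimate.

\begin{lemma}\label{lem:tempered}
In the setting of Section~\ref{sec:heat}, $V$, $\Phi$ and $\Phi^*$ are
tempered.
\end{lemma}

\begin{proof}
Up to a constant,
$V(x)=|x|^2/(2t)-\log\int e^{x\cdot z/t-|z|^2/(2t)}\dd\mu(z)$.
The derivatives of the logarithm are cumulants of probability measures
on a fixed compact set, so each is bounded. The same holds for the
potential $W$ of $\nu_t$. Fix $x_0$, put $h=(1+|x_0|)^{-1}$, and let
\[
 u(z)=h^{-2}\bigl(\Phi(x_0+hz)-\Phi(x_0)-h\,T(x_0)\cdot z\bigr),
 \qquad |z|<1 .
\]
Then $u$ is bounded in $C^2$ and uniformly convex, independently of
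$x_0$, and
\[
 \log\det\D^2u=W(T(x_0)+h\nabla u)-V(x_0+hz).
\]
Since $|\nabla V(x_0)|+|\nabla W(T(x_0))|\le C/h$, each derivative of
the right side with respect to $(z,\nabla u)$ is bounded independently
of $x_0$. The Evans--Krylov interior estimate for concave uniformly
elliptic equations \cite[Theorem~17.14]{GT} bounds $u$ in
$C^{2,\theta}(B_{1/2})$ for some $\theta>0$. The interior Schauder
estimates \cite[Chapter~6]{GT} then give $|\D^mu(0)|\le C_m$. Thus
$|\D^m\Phi(x_0)|\le C_m(1+|x_0|)^{m-2}$ for $m\ge2$. Interchanging the
measures treats $\Phi^*$.
\end{proof}

The second lemma is the only place where essential continuity is used.

\begin{lemma}\label{lem:score}
Let $X$ have density $e^{-\psi}$, with $\psi$ convex and essentially
continuous and $\E|\nabla\psi(X)|^2<\infty$. Let $\psi_\varepsilon$ be
the potential of $X_\varepsilon=X+\sqrt\varepsilon\,G$, where
$G\sim\gamma_1$ is independent of $X$. Then
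$\nabla\psi_\varepsilon(X_\varepsilon)\to\nabla\psi(X)$ in $L^2$ as
$\varepsilon\downarrow0$.
\end{lemma}

\begin{proof}
Almost every line parallel to a coordinate axis misses the
discontinuities of $\psi$. On such a line $e^{-\psi}$ is continuous
and log-concave, hence locally absolutely continuous. The
distributional gradient of $e^{-\psi}$ is therefore the integrable
field $-e^{-\psi}\nabla\psi$. Convolving with $\gamma_\varepsilon$ gives
$\nabla\psi_\varepsilon(X_\varepsilon)=\E[\nabla\psi(X)\mid X_\varepsilon]$.
Conditional expectation is an orthogonal projection, so for every
bounded continuous field $\zeta$,
\[
 \limsup_{\varepsilon\downarrow0}
 \|\nabla\psi_\varepsilon(X_\varepsilon)-\nabla\psi(X)\|_2
 \le\lim_{\varepsilon\downarrow0}\|\zeta(X_\varepsilon)-\nabla\psi(X)\|_2
 =\|\zeta(X)-\nabla\psi(X)\|_2 .
\]
The right side can be made arbitrarily small.
\end{proof}

\end{document}
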